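# Lossless matter-wave bubbles and two-dimensional traps in field-induced adiabatic potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that nonadiabatic loss from a matter-wave bubble can be removed completely. For the two-state model of Zobay and Garraway we determine all normalizable stationary states, at arbitrary coupling strength. They occur precisely when the detuning is an eigenvalue of one of a family of finite tridiagonal matrices, and they are given in closed form. We prove that these states include arbitrarily large and thin bubbles in the radial ground state, and that they persist under weak atomic interactions. They lie on loss-free paths along which the trap ground state can be converted into a bubble, and then into a highly excited oscillator state, with an efficiency approaching unity. With an additional harmonic optical potential, the construction remains exact in the presence of gravity and magnetic anisotropy, and it yields lossless two-dimensional trapping.

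## I. Introduction

Field-induced adiabatic potentials have become a standard means of shaping ultracold gases. Zobay and Garraway proposed them as a route to matter-wave bubbles and two-dimensional (2D) condensates [1]. Both 2D quantum gases [2] and ultracold bubbles in microgravity [3] have since been produced in this way (for a review, see [4]).

The trapped dressed state is degenerate with a continuum of untrapped states, so it decays in general. In trap units, Ref. [1] estimates the rate at coupling $\Omega$ and detuning $\Delta$ as

$$\gamma\sim2\exp\left(-\pi\Omega^{3/2}/\sqrt{2\Delta}\right).\tag{1}$$

This limits the radius and the confinement attainable with a given field strength. Burrows, Perrin and Garraway later obtained golden-rule rates for a spin-1 atom in a linear field [5].

Interference can reduce such losses. The semiclassical rate of Ref. [1], based on the predissociation theory of Bandrauk and Child [6], has zeros where the bubble is resonant with a level of the bare trap. Similar zero-width resonances, and adiabatic transport along them, have been studied semiclassically and numerically in molecules [7]. These methods do not decide whether the loss vanishes or is only small. The closest exact result is that of Hacker and Malomed [8], who coupled a harmonic to an inverted harmonic potential in one and two dimensions. They found exact bound states in the continuum, which correspond to $N=1$ in our notation and have the size of the lowest trap states.

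The purpose of this paper is to show that thin bubbles and 2D traps can have an infinite nonadiabatic lifetime. After introducing the model in Sec. II, we find all its lossless states in Sec. III and examine their shape and the influence of interactions and gravity. Section IV treats their preparation and the production of excited oscillator states. In Sec. V we turn to 2D trapping, and Sec. VI gives an example. Conclusions follow in Sec. VII, and the longer proofs are in the Appendix.

Our terminating expansion is of the type introduced by Judd and used for two-photon Rabi models with discrete spectra [9]. The main difference from Refs. [8,9] is that we prove it exhausts the bound states in the continuum, and that its high orders are the thin shells of Ref. [1]. The results on interactions and preparation rest on the proof of the first fact.

## II. Adiabatic potentials

We consider two internal states coupled by a uniform field of strength $\Omega>0$. In the rotating-wave approximation, and in the oscillator units of state 1, the Hamiltonian is

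$$H=\begin{pmatrix}h&\Omega\\ \Omega&h-q+\Delta\end{pmatrix},\qquad h=\frac{p^2+r^2}{2},\qquad q=\kappa_xx^2+\kappa_yy^2+\kappa_zz^2.\tag{2}$$

It describes magnetic potentials $\pm q/2$ together with a state-independent optical potential $(r^2-q)/2$. The adiabatic potentials are

$$V_\pm=\tfrac12(r^2-q+\Delta)\pm\sqrt{\tfrac14(q-\Delta)^2+\Omega^2}.\tag{3}$$

For $q=r^2$ the optical potential is absent, and Eq. (2) is the bubble Hamiltonian of Ref. [1], shifted by $\Delta/2$. The minimum of $V_+$ then lies at $r=\sqrt\Delta$, with radial frequency $\sqrt{\Delta/\Omega}$.

Until Sec. V we take $q=\kappa r^2$ with $\kappa>1/2$, and we put $\nu=\sqrt{2\kappa-1}$. State 2 is then expelled by the potential $-\nu^2r^2/2$, so an escape channel is open at every energy. We make no adiabatic approximation.

## III. Lossless matter-wave bubbles

### A. Basic approach

At angular momentum $l$, the eigenstates of $h$ are

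$$|n\rangle\propto(-1)^nr^lL_n^{(\alpha-1)}(r^2)\,e^{-r^2/2}\,Y_{lm},$$

with $\alpha=l+3/2$ and energies $e_n=2n+\alpha$. The Laguerre recurrence gives

$$r^2|n\rangle=b_{n+1}|n+1\rangle+e_n|n\rangle+b_n|n-1\rangle,\qquad b_n=\sqrt{n(n+\alpha-1)}.\tag{4}$$

We expand both components in this basis, $\psi_1=\sum a_n|n\rangle$ and $\psi_2=\sum c_n|n\rangle$. Then $H\psi=\varepsilon\psi$ becomes

$$(\varepsilon-e_n)a_n=\Omega c_n,\tag{5}$$

$$[\varepsilon-(1-\kappa)e_n-\Delta]c_n+\kappa(b_nc_{n-1}+b_{n+1}c_{n+1})=\Omega a_n.\tag{6}$$

The coefficients may be taken real. Choose $n_0\ge1$ such that $\varepsilon\ne e_n$ for $n\ge n_0$. In this range, elimination of $a_n$ leaves a three-term recurrence for $c_n$. Appendix 1 shows that all its solutions satisfy

$$n(c_n^2+c_{n-1}^2)\le C\,m(c_m^2+c_{m-1}^2)\qquad\text{for all }n,m\ge n_0,\tag{7}$$

with a constant $C$ independent of the solution. For a nonzero solution, $c_m^2+c_{m-1}^2$ is therefore bounded below by a multiple of $1/m$, whose sum diverges. *The expansion of a normalizable state must terminate.*

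### B. Lifetime of bubbles

For $N\ge1$, let $J_N$ be the symmetric tridiagonal $N\times N$ matrix with indices $0,\dots,N-1$ and elements

$$(J_N)_{nn}=2(N-n)+\kappa e_n-\frac{\Omega^2}{2(N-n)},\qquad (J_N)_{n,n-1}=\kappa b_n.\tag{8}$$

Our first result is the following. *A normalizable stationary state of angular momentum $l$ and energy $\varepsilon$ exists if and only if $\varepsilon=e_N$ for some $N\ge1$ and $\Delta$ is an eigenvalue of $J_N$. In terms of the corresponding eigenvector $c$, the state is*

$$\psi_2=\sum_{n<N}c_n|n\rangle,\qquad \psi_1=\sum_{n<N}\frac{\Omega c_n}{2(N-n)}|n\rangle+\frac{\kappa b_Nc_{N-1}}{\Omega}|N\rangle.\tag{9}$$

To prove this, suppose first that $\varepsilon$ is none of the $e_n$. Equation (7) with $n_0=1$ forces all $c_n$ to vanish, and Eq. (6) then gives $a_n=0$.

Suppose next that $\varepsilon=e_N$. Equation (7) with $n_0=N+1$ gives $c_n=0$ for $n\ge N$, and hence $a_n=0$ for $n>N$. Equation (5) at $n=N$ now holds for any $a_N$, while Eq. (6) at $n=N$ fixes $\Omega a_N=\kappa b_Nc_{N-1}$. For $N=0$ nothing remains. For $N\ge1$, the equations with $n<N$ reduce to Eq. (9) and $J_Nc=\Delta c$. Conversely, these coefficients satisfy Eqs. (5) and (6) for every $n$. This completes the proof.

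The off-diagonal elements of $J_N$ are positive. Its eigenvalues are therefore simple, and every eigenvector has $c_{N-1}\ne0$. We denote the largest eigenvalue by $\Delta_N(\Omega)$. Since $\Delta_N\ge(J_N)_{00}\to\infty$ as $N\to\infty$, *lossless states exist at arbitrarily large detunings for every coupling strength.*

We call the last term in Eq. (9) the halo. It can be pictured as the wave that leaks inwards from the shell, returns, and cancels the outward leak. The condition $\varepsilon=e_N$ is the semiclassical resonance condition of Ref. [1], which thus turns out to be exact.

The proof uses only $\alpha>0$, so it also applies in one and two dimensions. The solutions of Ref. [8] are the case $N=1$, where $\Delta=2+\kappa\alpha-\Omega^2/2$. Localized modes of the linear system at detunings outside the spectra of the $J_N$ can only be resonances.

### C. Shape of the bubbles

Equation (9) does not by itself show that the atoms form a shell, since the halo could dominate. We therefore take $l=0$ and $\Delta=\Delta_N(\Omega)$, and let $N\to\infty$ with

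$$N^{1/3+\delta}\le\Omega\le N^{1-\delta}\tag{10}$$

for some fixed $\delta>0$. We define

$$\omega_0=\left(\frac{4N\nu^3}{\kappa\Omega}\right)^{1/2},\qquad \kappa R^2=\Delta+\Omega(\nu-\nu^{-1}).\tag{11}$$

Here $R$ is the radius at which $V_+$ is minimal. In Appendix 2 we prove that

$$\Delta_N=\kappa(4N+3)-2\nu\Omega-\kappa\omega_0[1+o(1)],\tag{12}$$

and that the normalized state (9), with a suitable sign, satisfies

$$\left\|\psi-\frac1{\sqrt{2\kappa}}\begin{pmatrix}\nu\\1\end{pmatrix}\left(\frac{\omega_0}{\pi}\right)^{1/4}\frac{e^{-\omega_0(r-R)^2/2}}{\sqrt{4\pi}\,r}\right\|\to0.\tag{13}$$

The population of the halo falls faster than any power of $1/N$.

For $\kappa=1$, Eq. (13) describes a shell of radius $\sqrt\Delta$ and width $(\Omega/\Delta)^{1/4}$. This is the ground-state bubble of Ref. [1], now with a decay rate of exactly zero. According to Eq. (1), a lifetime $\tau$ requires $\Omega^3/\Delta$ to grow like $(\ln\tau)^2$. On the lines $\Delta=\Delta_N(\Omega)$ this requirement disappears, and adiabaticity is needed only to keep the halo small.

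### D. Bubbles with atomic interactions

The stationary Gross-Pitaevskii equation is

$$H\Psi+g\mathcal N(\Psi)=\mu\Psi,\qquad \mathcal N_i(\Psi)=\sum_jU_{ij}|\Psi_j|^2\Psi_i.\tag{14}$$

The real constants $U_{ij}$ need not be equal. The expansion no longer terminates, but the cancellation can be restored by retuning the field.

*Fix $\Omega$ and a normalized lossless state $\psi$ with $l=0$. For every sufficiently small $|g|$, there is a detuning, shifted by $O(g)$, at which Eq. (14) has an exact normalized solution $\Psi=\psi+O(g)$.*

The proof is given in Appendix 3. It also covers small radial imperfections of the potentials or of the coupling, provided they are real and bounded together with their first two derivatives. The admissible size of $g$ depends on $N$ and $\Omega$.

### E. Bubbles in the presence of gravity

For $\kappa=1$, gravity has to be absent or compensated as in Ref. [1]. For $1/2<\kappa<1$, the optical potential in Eq. (2) can absorb it. Let $G$ be the scaled gravitational acceleration, and center the optical trap at the height $z_0=G/(1-\kappa)$ above the magnetic minimum. Then

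$$\tfrac12(1-\kappa)(z-z_0)^2+Gz=\tfrac12(1-\kappa)z^2+\text{const},\tag{15}$$

and all the preceding results hold unchanged.

## IV. Preparation of bubbles and excited oscillator states

In Ref. [1] a bubble was converted into an excited oscillator state by lowering $\Omega$ at fixed $\Delta$. A slow ramp loses atoms and a fast ramp excites other states, and the example given there retained 36% of the population. Both problems are avoided by following the line $\Delta=\Delta_N(\Omega)$, in analogy with the molecular schemes of Ref. [7]. We take $l=0$ and neglect interactions.

The two ends of the line follow from Eqs. (8) and (9).

1. As $\Omega\to\infty$, the matrix $J_N/\Omega^2$ tends to $-\mathrm{diag}[1/2(N-n)]$, whose largest element is at $n=0$. Hence $c\to|0\rangle$ and $\Delta_N\simeq-\Omega^2/2N$. The coefficient $a_0\simeq\Omega/2N$ dominates, so the normalized state tends to the ground state of the bare trap.

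2. As $\Omega\to0$, the vector $c$ tends to an eigenvector of $J_N(0)$, which has $c_{N-1}\ne0$. The halo dominates, so the normalized state tends to the oscillator state $|N\rangle$ in internal state 1.

A single lossless line therefore joins the trap ground state, the bubble and the state $|N\rangle$. No gap separates this line from the continuum. Nevertheless, Appendix 4 shows that *along any smooth ramp $\Omega(t/T)>0$ with $\Delta=\Delta_N(\Omega)$, the probability of remaining in the state (9) tends to one as $T\to\infty$.*

One may thus switch the field on suddenly at large $\Omega$, follow the line, and either stop at the bubble or switch off at small $\Omega$. Within the model, the efficiency of both processes can be made arbitrarily close to 100%.

## V. Disc-shaped states and two-dimensional trapping

The construction does not require a spherical magnetic trap, provided the optical potential makes the total potential of state 1 isotropic. Let $0\le\kappa_x,\kappa_y<\kappa_z=\kappa$, with $\kappa>1/2$. For $\kappa<1$, gravity is again included through Eq. (15).

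We work with functions that are even in each coordinate. Let $P_n$ project on the level $e_n=2n+3/2$ of $h$, and put $\Pi=\sum_{n<N}P_n$ and $D=e_N-h$. Equation (8) is replaced by the finite symmetric matrix

$$J_N=\Pi\left(D+q-\Omega^2D^{-1}\right)\Pi.\tag{16}$$

If $J_Nc=\Delta c$, then

$$\psi_2=c,\qquad\psi_1=\Omega D^{-1}c+\Omega^{-1}P_Nqc\tag{17}$$

solves $H\psi=e_N\psi$ exactly. The first row, $D\psi_1=\Omega c$, holds because $DP_N=0$. The second row is

$$(D+q-\Delta)c=\Omega\psi_1.\tag{18}$$

Its projection with $\Pi$ is the eigenvalue equation, and its projection with $P_N$ holds by Eq. (17). There are no higher components, since $q$ changes $n$ by at most one.

For the largest eigenvalue and in the limit (10), Appendix 2 shows that Eq. (12) still holds. Up to an error that vanishes in norm, the state has the form

$$\psi\propto\begin{pmatrix}\nu\\1\end{pmatrix}\varphi(x,y)\,e^{-\omega_0[|z|-R(x,y)]^2/2},\qquad R(x,y)^2=R^2-\frac{\kappa_xx^2+\kappa_yy^2}{\kappa}.\tag{19}$$

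Moreover, $\langle p_x^2+p_y^2+x^2+y^2\rangle=o(\omega_0)$ in the component $\psi_2$. By the uncertainty relation, the lateral extent is then much larger than the thickness $\omega_0^{-1/2}$. The atoms form two lossless discs, at the top and bottom of the shell, with their transverse motion frozen.

If $\kappa_x=\kappa_y=0$, the lateral motion separates, for any state-independent lateral potential. The one-dimensional state (9), with $\alpha=1/2$, can then be multiplied by an arbitrary lateral wave packet. In this case *the entire 2D band is lossless at one and the same detuning.*

## VI. Numerical estimate

The bubble shown in Fig. 1 of Ref. [1] has $\kappa=1$, $\Omega=9$ and $\Delta=60$. We keep $\kappa$ and $\Omega$ and choose $N=19$. The eigenvalue equation

$$b_nc_{n-1}=\left(\Delta-39.5+\frac{40.5}{19-n}\right)c_n-b_{n+1}c_{n+1},\qquad c_{19}=0,$$

is short enough to iterate by hand. It gives $\Delta_{19}\simeq58.41$ and

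$$(c_{18},c_{17},\dots)\simeq(1,\ 3.3,\ 6.3,\ 9.2,\ 10.7,\ 10.5,\ 8.8,\ 6.4,\ 4.1,\ 2.3,\ 1.1,\ 0.4,\dots).$$

By Eq. (9), the halo holds about 0.5% of the atoms. For $^{87}$Rb in a 220 Hz trap, this bubble has a radius of 5.6 μm and a radial frequency of about 560 Hz. Equation (1) suggests a lifetime of about one second in this parameter range, whereas at $\Delta_{19}$ the nonadiabatic lifetime is infinite.

The required accuracy can be estimated from the semiclassical rate of Ref. [1], which contains the factor $\sin^2[\pi(\varepsilon-e_N)/2]$. The derivative $d\varepsilon/d\Delta$ is the population of state 2, which is close to $1/2$. A detuning error of 22 Hz thus leaves less than 1% of the peak loss rate. This calls for a very stable magnetic field, and the tolerance grows in proportion to the trap frequency.

## VII. Summary and conclusions

We have determined all lossless states of the two-state bubble trap and shown that they include arbitrarily large and thin shells. They survive weak interactions and can be reached from the trap ground state with arbitrarily small loss. The same construction gives lossless discs and 2D bands, also under gravity.

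The results concern nonadiabatic loss for two coupled levels, such as the hyperfine pair proposed in Ref. [1]. They do not cover the full $F=1$ and $F=2$ multiplets used in most experiments, where several escape channels would have to be closed at once. Nor have we treated the Thomas-Fermi regime or the dynamical stability of the interacting solutions. These are the natural next questions.

## Appendix

### 1. Proof of Eq. (7)

Put $s_n=\sqrt{e_n/2}$ and $u_n=s_nc_n$. From Eq. (4), $b_n=s_ns_{n-1}[1+O(n^{-2})]$. Eliminating $a_n$ from Eq. (6) and dividing by $\kappa s_n$, we find

$$u_{n+1}+\tau_nu_n+u_{n-1}=O(n^{-2})(|u_n|+|u_{n-1}|),\qquad \tau_n=\frac{2(\kappa-1)}{\kappa}+\frac{\varepsilon-\Delta}{\kappa n}.$$

As usual for such recurrences, we introduce the form $Q_n=u_n^2+u_{n-1}^2+\tau_nu_nu_{n-1}$. Since $\kappa>1/2$, we have $|\lim\tau_n|<2$, so this form is uniformly positive definite for large $n$.

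At fixed $\tau_n$, the form is invariant under the step $u_{n+1}=-\tau_nu_n-u_{n-1}$. As $\tau_{n+1}-\tau_n=O(n^{-2})$, it follows that $Q_{n+1}=[1+O(n^{-2})]Q_n$. The products of these factors are bounded above and away from zero, which proves Eq. (7) for large $n$ and $m$. The finitely many remaining steps are invertible and only change $C$.

### 2. The thin-shell limit

We treat bubbles and discs together, using Eq. (16). For bubbles it is restricted to $l=0$. Let $c$ be a real normalized eigenvector for the largest eigenvalue, and put $W=\kappa r^2-q\ge0$. Inserting $r^2=2e_N-2D-p^2$ gives the identity

$$J_N=2\kappa e_N-2\nu\Omega-(A+U),\qquad A=\Pi(\kappa p^2+W)\Pi,\qquad U=\frac{(\nu D-\Omega)^2}{D}.\tag{A1}$$

Both $A$ and $U$ are nonnegative on the range of $\Pi$. The vector $c$ is a ground state of $A+U$, and we denote its eigenvalue by $2\kappa\mathcal E$.

Define $D_0=\Omega/\nu$, $L=(4N/\omega_0)^{1/2}$ and $t=(D-D_0)/L$. Then

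$$L^2=\kappa\Omega\omega_0/\nu^3,\qquad U=\kappa\omega_0t^2D_0/D.$$

Under condition (10), each of $\omega_0$, $L$, $D_0/L$ and $N/D_0$ grows at least like a power of $N$. We write $t_n$ for the value of $t$ on level $n$.

**(i) Upper bound on $\mathcal E$.** Take the trial vector $f=\sum_{n<N}f_n|n\rangle$ with $f_n=e^{-t_n^2/2}$, and set $f_N=0$. For discs, $|n\rangle$ stands for the oscillator state with $2n$ quanta, all along $z$. In both cases $b_n=n+O(1)$, so that

$$\langle f,Af\rangle=\kappa\sum_{n=1}^Nb_n(f_n-f_{n-1})^2+O(1)\|f\|^2.$$

The spacing of the $t_n$ is $2/L\to0$, and $b_n/N\to1$ on the scale of the Gaussian. The sums therefore tend to Gaussian integrals. Each of $A$ and $U$ has expectation $\kappa\omega_0[\frac12+o(1)]$, and hence

$$0\le\mathcal E\le\omega_0[\tfrac12+o(1)].\tag{A2}$$

**(ii) Localization in $n$.** We use a weighted estimate of Agmon type [10]. Put $v=e^{|t|}c$ and take the scalar product of the eigenvalue equation with $e^{2|t|}c$. Since $A$ couples only neighboring levels,

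$$\langle v,(A+U-2\kappa\mathcal E)v\rangle=-\sum_n4\sinh^2\!\left(\frac{|t_n|-|t_{n-1}|}{2}\right)\langle P_nv,AP_{n-1}v\rangle.$$

We have $\|A\|=O(N)$, so the right-hand side is $O(N/L^2)\|v\|^2$. With Eq. (A2), this gives $\langle v,Uv\rangle\le C\omega_0\|v\|^2$, where $C$ is independent of $N$.

For large $N$ we have $L\le D_0$, and so $U\ge\kappa\omega_0t^2/(1+|t|)$. Thus $U\ge2C\omega_0$ whenever $|t|$ exceeds a fixed number $t_*$. At least half of $\|v\|^2$ must then come from $|t|\le t_*$, and therefore

$$\|e^{|t|}c\|^2\le2e^{2t_*}.\tag{A3}$$

All moments of $t$ are consequently bounded. The weight of $c$ at $D<D_0/2$ is $O(e^{-D_0/L})$, which is smaller than any power of $1/N$. The same holds for the halo, whose norm is $O(N/\Omega)\|P_{N-1}c\|$.

**(iii) Localization in space.** For $D\ge D_0/2$, Taylor expansion gives

$$\frac{\Omega}{D}=\nu+O\!\left(\frac{L|t|}{D_0}\right),\qquad \frac{\Omega^2}{D}-D=\Omega(\nu-\nu^{-1})-2\kappa Lt+O(\omega_0t^2).$$

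The remaining levels are negligible by Eq. (A3). Equations (17) and (18) therefore imply

$$\|\psi_1-\nu c\|\to0,\qquad \|(q-\kappa R^2)c+2\kappa Ltc\|=O(\omega_0).\tag{A4}$$

Now consider

$$H_{\rm eff}=\frac{p^2}{2}+\frac{W}{2\kappa}+\frac{\nu^3(q-\kappa R^2)^2}{8\kappa^3\Omega}.$$

By Eq. (A4), the last term has expectation $\omega_0[\langle t^2\rangle/2+o(1)]$ in the state $c$. By Eq. (A3), so does $U/2\kappa$. Hence

$$\langle c,H_{\rm eff}\,c\rangle=\mathcal E+o(\omega_0)\le\omega_0[\tfrac12+o(1)].\tag{A5}$$

**(iv) Harmonic limit.** Equations (A1) and (A2) give $R^2/4N\to1$. For any $S$ with $S^2/4N\to1$, let

$$h_S=-\tfrac12\partial_s^2+\frac{\nu^3(s^2-S^2)^2}{8\kappa\Omega}$$

on $s>0$, with a Dirichlet or Neumann condition at $s=0$. In the variable $\xi=\sqrt{\omega_0}(s-S)$, the potential of $h_S/\omega_0$ tends locally uniformly to $\xi^2/2$ and is at least $\xi^2/9$. States of bounded energy thus form a precompact set. By the min-max principle, the two lowest levels of $h_S/\omega_0$ tend to $1/2$ and $3/2$, and the ground state tends to the Gaussian.

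For bubbles, $H_{\rm eff}$ acts on $rc$ as $h_R$. Equation (A5) then forces $c$ into the ground state, up to an error $o(1)$, and gives $\mathcal E/\omega_0\to1/2$. With Eqs. (A1) and (A4), this proves Eqs. (12) and (13).

For discs, $W$ is a positive definite form in $x$ and $y$. Where $W\le4\kappa\omega_0$, the $z$-dependent part of $H_{\rm eff}$ is $h_{R(x,y)}$, and $R(x,y)^2/4N\to1$ uniformly. Elsewhere, $W/2\kappa$ alone exceeds $2\omega_0$. In both regions these terms already contribute at least $\omega_0[\frac12-o(1)]$, so Eq. (A5) leaves only $o(\omega_0)$ for any excess. The weight in the outer region and in excited $z$ levels is therefore $o(1)$, and $\langle p_x^2+p_y^2+W\rangle=o(\omega_0)$. This proves the statements of Sec. V.

### 3. Weak interactions

Let $X$ be the space of real radial two-component functions $\chi$ with finite norm $\|h\chi\|$. This norm is equivalent to the sum of the $H^2$ Sobolev norm and $\|r^2\chi\|$. In three dimensions, $H^2$ is an algebra of bounded functions. Hence $\mathcal N$ is a smooth cubic map of $X$ into itself. The imperfections mentioned in Sec. III.D are bounded linear maps on $X$ and may be added to $\mathcal N$.

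Write $\Psi=\psi+\chi$ and $\mu=e_N+\lambda$, and shift the detuning by $\sigma$. With $\Sigma$ the projector on state 2, and $H$ taken at the unshifted detuning, Eq. (14) reads

$$(H-e_N)\chi-\lambda\psi+\sigma\Sigma\psi=f,\qquad f=(\lambda-\sigma\Sigma)\chi-g\mathcal N(\psi+\chi).\tag{A6}$$

We first solve the left-hand equation for an arbitrary $f\in X$, in four steps.

(i) For $n>N$, the first row expresses $\chi_{1,n}$ through $\chi_{2,n}$ and $f_{1,n}$. The second row becomes the recurrence of Sec. III.A with a source $F_n=O(|f_{1,n}|+|f_{2,n}|)$. It is solved by

$$\chi_{2,n}=\sum_{m>n}G_{nm}F_m\qquad(n\ge N),$$

where $G_{nm}$ is the homogeneous solution with $G_{mm}=0$ and $G_{m-1,m}=1/(\kappa b_m)$. Equation (7) gives $|G_{nm}|\le C/\sqrt{nm}$, and so $n|\chi_{2,n}|\le C\sum_{m>n}|F_m|$. Hardy's inequality in the form [11]

$$\sum_{n\ge1}\Big(\sum_{m\ge n}|F_m|\Big)^2\le4\sum_{m\ge1}m^2F_m^2$$

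then bounds this part of $\chi$ in $X$.

(ii) The first row at $n=N$ is $\Omega\chi_{2,N}=f_{1,N}+\lambda a_N$. It determines $\lambda$, because $a_N\ne0$.

(iii) For $n<N$, eliminating $\chi_{1,n}$ leaves $(J_N-\Delta)\chi_2=\sigma c+\text{known terms}$. The kernel of $J_N-\Delta$ is spanned by $c$. Solvability therefore determines $\sigma$, and we choose the solution orthogonal to $c$.

(iv) The second row at $n=N$ determines $\chi_{1,N}$.

These steps define a bounded linear map $f\mapsto(\chi,\lambda,\sigma)$ from $X$ to $X\times\mathbb R^2$. We compose it with the expression for $f$ in Eq. (A6). On a ball whose radius is a sufficiently large multiple of $|g|$, the composition maps the ball into itself for small $|g|$ and has Lipschitz constant $O(g)$. Its fixed point solves Eq. (14) and depends continuously on $g$.

Normalizing $\Psi$ replaces $g$ by $g\|\Psi\|^2=g+O(g^2)$, which takes every value near zero. This proves the statement of Sec. III.D.

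### 4. Adiabatic following

We use the argument behind the adiabatic theorem without a gap condition [12]. Let $s=t/T\in[0,1]$, let $K(s)=H(s)-e_N$ in the sector $l=0$, and let $\psi(s)$ be the real normalized state (9). The $s$-dependent part of $K$ is bounded and smooth.

By Sec. III.B, the kernel of $K$ is spanned by $\psi$. The derivative $\psi'$ is orthogonal to $\psi$ and thus lies in the closure of the range of $K$. Given $\eta>0$, we can therefore choose for each $s$ a vector $\chi$ in the domain of $K$ with $\|\psi'-K\chi\|<\eta$. The inequality persists near that $s$, so a finite partition of unity yields a smooth $\chi(s)$ that satisfies it throughout $[0,1]$.

Up to a phase, the evolving state obeys $i\Phi'=TK\Phi$ with $\Phi(0)=\psi(0)$. Since $K\psi=0$, we have $\langle\psi,\Phi\rangle'=\langle\psi',\Phi\rangle$. This differs by at most $\eta$ from $\langle K\chi,\Phi\rangle=(i/T)\langle\chi,\Phi'\rangle$. Integration by parts gives

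$$|\langle\psi(1),\Phi(1)\rangle-1|\le\eta+\frac1T\left(\|\chi(0)\|+\|\chi(1)\|+\int_0^1\|\chi'\|\,ds\right).$$

Letting $T\to\infty$ and then $\eta\to0$ proves the statement of Sec. IV.

## References

[1] O. Zobay and B. M. Garraway, Phys. Rev. A **69**, 023605 (2004); see also Phys. Rev. Lett. **86**, 1195 (2001).

[2] K. Merloti *et al.*, New J. Phys. **15**, 033007 (2013).

[3] R. A. Carollo *et al.*, Nature **606**, 281 (2022).

[4] R. Dubessy and H. Perrin, arXiv:2410.10268.

[5] K. A. Burrows, H. Perrin, and B. M. Garraway, Phys. Rev. A **96**, 023429 (2017).

[6] A. D. Bandrauk and M. S. Child, Mol. Phys. **19**, 95 (1970).

[7] A. Leclerc, D. Viennot, G. Jolicard, R. Lefebvre, and O. Atabek, arXiv:1607.07371; A. Jaouadi, R. Lefebvre, and O. Atabek, arXiv:1704.08211.

[8] N. Hacker and B. A. Malomed, *Trapping wave fields in an expulsive potential by means of linear coupling*, Phys. Rev. E **105**, 034213 (2022).

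[9] B. R. Judd, J. Phys. C **12**, 1685 (1979); C. Emary and R. F. Bishop, J. Phys. A **35**, 8231 (2002); Y.-F. Xie and Q.-H. Chen, arXiv:2102.03944.

[10] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[11] G. H. Hardy, J. E. Littlewood, and G. Pólya, *Inequalities* (Cambridge University Press, 1952), Chap. IX.

[12] J. E. Avron and A. Elgart, Commun. Math. Phys. **203**, 445 (1999); F. Bornemann, *Homogenization in Time of Singularly Perturbed Mechanical Systems* (Springer, 1998).
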